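\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Ascending HNN extensions of unrestricted depth]{Semistability at infinity for ascending HNN extensions of unrestricted depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely presented ascending HNN extensions $G=H\ast_\phi$ of finitely generated groups are long-standing candidates for a failure of semistability at infinity. Mihalik, using a criterion of Geoghegan, Guilbault and Mihalik, ruled out those of bounded depth.

We prove two theorems in which nothing is assumed about depth. First, if $G$ is not semistable, then $\phi(H)$ lies in a proper subgroup $L$ of $H$ that meets its other conjugates in locally finite groups. When $H$ has unique products, $L$ moreover generates a free product with each element outside it. Consequently every finitely presented locally indicable group without nonabelian free subgroups is semistable, and so is every finitely presented amenable left-orderable group. Second, $H^2(G;\Z G)$ is free abelian whenever $\Z H$ embeds in a left Noetherian ring. This covers all locally indicable base groups and all base groups that are linear in characteristic zero.
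\end{abstract}
\maketitle

Let $G$ be a one-ended finitely presented group with Cayley $2$-complex $X$. The fundamental groups of the complements of compact subsets of $X$, based along a proper ray, form an inverse sequence. The group $G$ is \emph{semistable at infinity} if this sequence is pro-isomorphic to a sequence of epimorphisms. No finitely presented group is known to fail this condition. Semistability implies that $H^2(G;\Z G)$ is free abelian \cite{GM85}, and even this weaker property is open in general. A recent account of both problems is \cite{Mi25}.

One family has been under suspicion since the early 1980s. Given a monomorphism $\phi:H\to H$, the \emph{ascending HNN extension} with \emph{base} $H$ is
\[
H\ast_\phi=\langle H,t\mid t^{-1}ht=\phi(h)\ \ (h\in H)\rangle .
\]
Mihalik \cite{Mi85} proved that it is semistable when $H$ is finitely presented. But $H\ast_\phi$ can be finitely presented when $H$ is only finitely generated. The relators of $H$ are then consequences of finitely many relators conjugated up and down by $t$. The extension has \emph{bounded depth} if there is a uniform bound on how far up one has to go.

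Geoghegan, Guilbault and Mihalik derived semistability from a coaxial $\Z$-action in \cite{GGM1}, and from a more flexible pair of conditions on a subgroup in \cite{GGM2}. Mihalik \cite{Mi17} used the latter to settle the case of bounded depth, and he showed how to construct extensions of unbounded depth. Our aim is to obtain results that do not depend on depth at all. The first replaces it by a condition on the position of $\phi(H)$ in $H$.

\begin{theorem}\label{main}
Let $H$ be an infinite finitely generated group, and suppose $G=H\ast_\phi$ is finitely presented. Then $G$ is one-ended. If $G$ is not semistable at infinity, then there is a proper subgroup $L$ of $H$, containing $\phi(H)$, such that for every $x\in H-L$:
\begin{enumerate}
\item $L\cap x^{-1}Lx$ is locally finite, and
\item if $H$ has unique products, the homomorphism $L\ast\Z\to H$ that includes $L$ and sends a generator of $\Z$ to $x$ is injective.
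\end{enumerate}
\end{theorem}

Thus a counterexample with torsion-free base must send the base into a proper malnormal subgroup. Left-orderable groups have unique products, and for them the second conclusion is much more restrictive. Write $F_2$ for the free group of rank two.

\begin{corollary}\label{free}
\begin{enumerate}
\item Suppose the finitely generated group $H$ virtually has unique products, and has an infinite normal subgroup containing no copy of $F_2$. Then every finitely presented ascending HNN extension of $H$ is semistable at infinity.
\item Every one-ended, finitely presented, virtually locally indicable group containing no copy of $F_2$ is semistable at infinity. In particular, this holds for one-ended finitely presented groups that are amenable and left-orderable.
\end{enumerate}
\end{corollary}

For the homological problem, no condition on the position of $\phi(H)$ is needed.

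\begin{theorem}\label{homology}
Let $H$ be a finitely generated group whose integral group ring embeds in a left Noetherian ring. If $G=H\ast_\phi$ is finitely presented, then $H^2(G;\Z G)$ is free abelian.
\end{theorem}

Finitely presented groups with nonempty Bieri--Neumann--Strebel invariant $\Sigma^1$ are ascending HNN extensions of finitely generated groups. This gives:

\begin{corollary}\label{sigma}
Let $G$ be finitely presented with $\Sigma^1(G)\neq\varnothing$. Then $H^2(G;\Z G)$ is free abelian if $G$ is linear over a field of characteristic zero, or is virtually locally indicable, or embeds in some $\operatorname{Out}(F_n)$ or in the mapping class group of a surface of finite type.
\end{corollary}

These results fall short of the full problem. We do not decide whether all finitely presented groups are semistable, nor whether all finitely presented ascending HNN extensions are.

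Besides \cite{Mi85} and \cite{Mi17}, the earlier work closest to ours is as follows. Semistability of $H\ast_\phi$ was known when $H$ is one-ended and semistable in the sense for finitely generated groups \cite{Mi86}, and when $\phi(H)$ has finite index in $H$ \cite{CM14}. The second case is contained in Theorem \ref{main}. Lasheras and Mihalik \cite{LM24} lift semistability from a finitely generated ascending extension to finitely presented approximations of it.

Several ideas used below come from elsewhere. Pushing edges in the direction of $t$ is Mihalik's device \cite{Mi85,Mi17}. Building an extension from one-generator steps, each satisfying a relation, is modeled on the elementary algebraic extensions of free groups in \cite{MVW07}. The finite sets excluded by Definition \ref{tied} are called stopping sets in coding theory \cite{DPTRU02}. Controlling infinitely many relators by linear algebra over a ring containing $\Z H$ is familiar from work on the Atiyah conjecture; see \cite{KLL09} and, for HNN extensions, \cite{FL26}.

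The paper is arranged as follows. Background is collected in \S\ref{background}. In \S\ref{model} we describe a Cayley complex for $G$ and the part of it that can be pushed upward past a given finite set. In \S\ref{ties} we introduce \emph{tied} elements and construct the subgroup $L$. Theorem \ref{main} is proved in \S\ref{sections} by extending a section of a covering space, and Theorem \ref{homology} in \S\ref{cocycles}. The corollaries are deduced in \S\ref{conclusions}.

\section{Definitions and Background}\label{background}

\subsection{Ends and their invariants}
Let $X$ be the Cayley $2$-complex of a finite presentation of a one-ended group $G$. For a finite set $C$ of vertices, $X-C$ denotes the largest subcomplex containing no vertex of $C$. Fix a proper edge path ray $r$.

The group $G$ is semistable at infinity if and only if each finite $C$ lies in a finite $D$ with the following property: for every finite $E\supseteq D$ and all large $n$, the groups $\pi_1(X-D,r(n))$ and $\pi_1(X-E,r(n))$ have the same image in $\pi_1(X-C,r(n))$. This condition does not depend on the presentation or on $r$, and it holds for $G$ if and only if it holds for a subgroup of finite index; see \cite[Ch.~16]{Ge08}.

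The corresponding homological condition asks that, for each $C$, the images of the groups $H_1(X-E)$ in $H_1(X-C)$ be eventually constant as $E$ grows. By \cite{GM85}, it holds if and only if $H^2(G;\Z G)$ is free abelian.

\subsection{Unique products}
A group has \emph{unique products} if, for any two nonempty finite subsets $A$ and $B$, some element can be written in exactly one way as $ab$ with $a\in A$ and $b\in B$. Such groups are torsion-free, and the property passes to subgroups. Left-orderable groups have it.

A group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$. Locally indicable groups are left-orderable \cite{BH72}, and amenable left-orderable groups are locally indicable \cite{Mo06}.

\subsection{Ascending HNN extensions}
We use two sources of ascending extensions. If $G$ is finitely presented, maps onto $\Z$, and contains no copy of $F_2$, then it is an ascending HNN extension of a finitely generated group \cite{BS78}. The same is true if $G$ is finitely generated and $\Sigma^1(G)\neq\varnothing$. Indeed, $\Sigma^1(G)$ is open, so it contains a rational character, and such a character comes from an ascending splitting with finitely generated base \cite{BNS87}.

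\begin{lemma}\label{virtual}
Let $H$ be finitely generated, and let $H_0\leq H$ have finite index. Then $H\ast_\phi$ has a finite index subgroup that is an ascending HNN extension of a finite index subgroup $H_1\leq H$, where $H_1$ embeds in $H_0$.
\end{lemma}

\begin{proof}
Let $H'$ be the intersection of all subgroups of index at most $[H:H_0]$. It is normal, has finite index, and satisfies $\phi(H')\leq H'$. The increasing sequence $\phi^{-k}(H')$ therefore stabilizes at a normal subgroup $H_1$. A power of $\phi$ embeds $H_1$ in $H'\leq H_0$.

Since $\phi^{-1}(H_1)=H_1$, the map $\phi$ induces an automorphism of the finite group $H/H_1$. Thus $H\ast_\phi$ maps onto $(H/H_1)\rtimes\langle t\rangle$. The preimage of $\langle t\rangle$ consists of the elements $t^iht^{-j}$ with $i,j\geq0$ and $h\in H_1$. It is the required subgroup.
\end{proof}

\section{The model complex}\label{model}

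Until \S\ref{conclusions}, $H$ is infinite and finitely generated, and $G=H\ast_\phi$ is finitely presented.

Let $S$ be a finite alphabet representing generators of $H$. For each $s\in S$, introduce a letter $s'$ representing $\phi(s)$, and choose an $S$-word $u_s$ representing the same element. Put $S'=\{s'\mid s\in S\}$. Since $G$ is finitely presented, it has a presentation
\begin{equation}\label{presentation}
\langle\, S,\ S',\ t\ \mid\ R,\ \ t^{-1}st=s'\ (s\in S)\,\rangle,
\end{equation}
where $R$ is a finite set of relators of $H$ in the letters $S\cup S'$, including the relators $s'u_s^{-1}$. \emph{We may add any finite set of relators of $H$ to $R$.}

Let $X$ be the Cayley $2$-complex of \eqref{presentation}. The \emph{level} of a vertex is its exponent sum in $t$. Edges labeled $t$ are \emph{vertical}, and the others are \emph{horizontal}. The cells of the relations $t^{-1}st=s'$ are \emph{squares}. Every $S$-edge is the bottom of one square, and every $S'$-edge is the top of one square.

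Each coset $gH$, with its horizontal edges and $R$-cells, is a \emph{slice}. Its $1$-skeleton is a copy of the Cayley graph $\Lambda$ of $H$ on $S\cup S'$. Let $X_{\leq n}$ be the subcomplex spanned by the vertices of level at most $n$.

A vertex $g$ has a vertical ray $g,gt,gt^2,\dots$. An $S$-edge can be pushed up one level across its square. An edge labeled $s'$ can be pushed across the cell of $s'u_s^{-1}$ to a path of $S$-edges, and then up one level. The \emph{strip} of a horizontal edge $e$ is the union of the rays at its endpoints and all the closed cells used when this procedure is repeated indefinitely. The part of the strip at most $k$ levels above $e$ has diameter bounded in terms of $k$ alone.

\begin{definition}
Let $C$ be a finite set of vertices. A vertex is \emph{$C$-clear} if its ray misses $C$. A horizontal edge is $C$-clear if its strip misses $C$. A vertical edge is $C$-clear if its lower endpoint is. The $C$-clear vertices and edges form a graph $O_C$.
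\end{definition}

\begin{lemma}\label{clear}
\begin{enumerate}
\item In each level, all but finitely many vertices and horizontal edges lie in $O_C$. In the levels above $C$, all of them do.
\item Each edge path in $O_C$ is homotopic in $X-C$, with its endpoints sliding up their rays, to a horizontal path in any sufficiently high level.
\item $O_C$ is connected.
\item One component of $X-C$ contains $O_C$, every $X_{\leq n}$ that lies below $C$, and all but finitely many cells of $X$. In particular, $G$ is one-ended.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from the diameter bound and local finiteness. For (2), push the horizontal edges along their strips and absorb the vertical edges into the rays.

For (3), join two clear vertices by any edge path in $X$, and push that path to a level above $C$. The result is a clear path joining the rays at the two vertices, and these rays are clear.

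For (4), a slice below $C$ is connected and infinite, so by (1) it meets $O_C$. In the remaining levels, only finitely many vertices in all are not clear. Now apply (3).
\end{proof}

We use the base ray $r(n)=t^n$. For a given $C$, we may translate by a power of $t$ and assume that $C$ lies in the levels $\geq1$. We write $W$ for the component of $X-C$ given by Lemma \ref{clear}(4). It contains $X_{\leq0}$.

\section{Tied elements}\label{ties}

Let $L\leq H$ and $x\in H$. An \emph{$x$-relator over $L$} is a word
\[
\rho=l_0x^{\epsilon_1}l_1\cdots x^{\epsilon_n}l_n\qquad(l_i\in L,\ \epsilon_i=\pm1)
\]
that represents $1$ in $H$. The \emph{position} $b_i\in H$ of the $i$-th occurrence of $x$ is the value of the prefix ending just before that occurrence if $\epsilon_i=1$, and just after it if $\epsilon_i=-1$. When $\rho$ is read from a vertex $g$ of a Cayley graph, its $i$-th occurrence of $x$ traverses the edge from $gb_i$ to $gb_ix$, in one direction or the other.

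\begin{definition}\label{tied}
The element $x$ is \emph{tied} to $L$ if there is a finite set $\mathcal R$ of $x$-relators over $L$ with the following property. For each nonempty finite $A\subseteq H$, there are $\rho\in\mathcal R$ and $g\in H$ such that $gb_i\in A$ for exactly one index $i$.
\end{definition}

An element tied to $L$ is tied to every larger subgroup, and to some finitely generated subgroup of $L$.

\begin{lemma}\label{criteria}
Each of the following conditions implies that $x$ is tied to $L$.
\begin{enumerate}
\item $x\in L$.
\item $L\cap x^{-1}Lx$ is not locally finite.
\item $H$ has unique products, and the homomorphism $L\ast\Z\to H$ determined by $x$ is not injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), use the relator $xl$, where $l\in L$ is the element $x^{-1}$.

In case (2), choose nontrivial $k_1,\dots,k_q\in L\cap x^{-1}Lx$ generating an infinite group. Put $l_j=xk_jx^{-1}\in L$, and use the relators $xk_jx^{-1}l_j^{-1}$. The two positions in the $j$-th relator are $1$ and $l_j$. If the property in Definition \ref{tied} failed for $A$, we would have $Al_j=A$ for all $j$. This is impossible, because $A$ is finite and nonempty while the $l_j$ generate an infinite group.

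In case (3), let $\rho$ be a reduced word representing a nontrivial element of the kernel, with the fewest occurrences of $x$. It has at least one occurrence, and we claim that its positions are distinct. Suppose $b_i=b_j$ with $i<j$.

If $\epsilon_i=\epsilon_j$, take the subword between these two occurrences, together with the first of them if the sign is positive, or the second if it is negative. If $\epsilon_i=-\epsilon_j$, take the subword strictly between them. In each case the subword represents $1$ in $H$ and has fewer occurrences of $x$ than $\rho$. It is nontrivial in $L\ast\Z$ because $\rho$ is reduced. This contradicts the choice of $\rho$.

Let $B$ be the set of positions of $\rho$. Given $A$, choose $g$ with a unique expression $ab^{-1}$, where $a\in A$ and $b\in B$. Then $b$ is the only element of $B$ with $gb\in A$.
\end{proof}

Call a sequence $s_1,\dots,s_m$ in $H$ a \emph{chain} if each $s_i$ is tied to $\langle\phi(H),s_1,\dots,s_{i-1}\rangle$. A concatenation of chains is a chain. So the subgroups $\langle\phi(H),s_1,\dots,s_m\rangle$, taken over all chains, form a directed family. Let $L_\phi$ be their union.

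\begin{lemma}\label{closure}
Every element tied to $L_\phi$ belongs to $L_\phi$. Hence each $x\in H-L_\phi$ satisfies conclusions (1) and (2) of Theorem \ref{main} with $L=L_\phi$.
\end{lemma}

\begin{proof}
An element tied to $L_\phi$ is tied to a finitely generated subgroup of $L_\phi$, and so to the subgroup determined by a single chain. It can be appended to that chain. The second assertion follows from Lemma \ref{criteria}.
\end{proof}

\begin{proposition}\label{peel}
If $L_\phi=H$, then the presentation \eqref{presentation} can be chosen with the following property:
\begin{itemize}
\item[($\ast$)] for each nonempty finite set $\mathcal A$ of $S$-edges in a slice, some $R$-cell of that slice has a boundary loop containing exactly one occurrence of an edge of $\mathcal A$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $H$ is finitely generated, some chain generates it together with $\phi(H)$. By Lemma \ref{criteria}(1), we may append a generating set of $H$ to that chain. Take the terms $s_1,\dots,s_m$ of the resulting chain as the distinct letters of $S$.

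For each $i$, take a finite set of relators showing that $s_i$ is tied to $\langle\phi(H),s_1,\dots,s_{i-1}\rangle$. Spell their coefficients in the letters $S'\cup\{s_1,\dots,s_{i-1}\}$, and put the resulting words in $R$.

Given $\mathcal A$, identify its slice with $\Lambda$, and let $i$ be the least index for which $\mathcal A$ contains an $s_i$-edge. Apply Definition \ref{tied} to the set of initial vertices of the $s_i$-edges in $\mathcal A$. This gives a relator loop with exactly one occurrence of such an edge. Its edges with other labels have labels in $S'\cup\{s_1,\dots,s_{i-1}\}$, so none of them lies in $\mathcal A$.
\end{proof}

\section{Extending sections}\label{sections}

Let $p:\widehat W\to W$ be a covering map. Suppose a lift $\tau(v)$ has been chosen for each vertex $v$ in some set. An edge from $v$ to $w$ is \emph{good} for $\tau$ if its lift beginning at $\tau(v)$ ends at $\tau(w)$, and \emph{bad} otherwise. We call $\tau$ a \emph{section} over a graph if all edges of that graph are good. Two observations will be used.
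\begin{itemize}
\item[(i)] An edge loop that is null-homotopic in $W$ cannot contain exactly one occurrence of a bad edge.
\item[(ii)] Two sections over a connected graph that agree at one vertex are equal.
\end{itemize}

\begin{proposition}\label{extend}
If the presentation \eqref{presentation} satisfies $(\ast)$, then $G$ is semistable at infinity.
\end{proposition}

\begin{proof}
Let $C$ be a finite set of vertices in the levels $\geq1$. In this proof, ``clear'' means $C$-clear. Let $D$ consist of:
\begin{itemize}
\item the vertices of level $\geq0$ that are not clear,
\item the endpoints of the horizontal edges of level $\geq0$ that are not clear, and
\item the vertices of the finite components of the part of $O_C$ in level $0$.
\end{itemize}
Only finitely many slices of level $0$ are not entirely clear. The clear part of each of these is obtained from a connected locally finite graph by deleting finitely many cells, so it has finitely many components. Thus $D$ is finite. It contains $C$, and every edge of $X-D$ that is not in $X_{\leq0}$ is clear.

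Let $E\supseteq D$ be finite, and let $V$ be the unbounded component of $X-E$. It lies in $W$ and contains all but finitely many cells of $X$. Choose $N$ so that $V$ contains all cells of level $\geq N$. Let $p:\widehat W\to W$ be the covering corresponding to the image of $\pi_1(V,r(N))$. The inclusion of $V$ lifts to a section $\sigma$ over $V$.

It suffices to find a section over the $1$-skeleton of $X-D$ that agrees with $\sigma$ at $r(N)$. Every loop in $X-D$ based at $r(N)$ will then lift to a loop, so its class will lie in the image of $\pi_1(V,r(N))$.

\medskip\noindent\textbf{Step 1.} \emph{There is a section $\sigma_1$ over $O_C$ that agrees with $\sigma$ in the levels $\geq N$, and at all but finitely many vertices of each level.}

\smallskip
For a clear vertex $v$, lift its ray so that a tail of the lift is given by $\sigma$. Let $\sigma_1(v)$ be the initial point of this lift. Clear vertical edges are then good. Also $\sigma_1(v)=\sigma(v)$ whenever the ray at $v$ lies in $V$. This is so for all $v$ of level $\geq N$, and for all but finitely many $v$ in each level.

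Let $e$ be a clear horizontal edge, and push it along its strip to a level $\geq N$. The resulting path, two vertical segments, and $e$ form a loop that is null-homotopic in $W$. All its edges other than $e$ are good. By (i), so is $e$.

\medskip\noindent\textbf{Step 2.} \emph{There is a section $\sigma_2$ over the $1$-skeleton of $X_{\leq0}$ that agrees with $\sigma$ at all but finitely many vertices.}

\smallskip
For sufficiently negative $n$ we have $X_{\leq n}\subseteq V$, and we use $\sigma$ there. Suppose $\sigma_2$ has been defined on $X_{\leq n-1}$, with $n\leq0$. Each vertex $v$ of level $n$ is the top of exactly one vertical edge. Define $\sigma_2(v)$ so that this edge is good. Then $\sigma_2(v)=\sigma(v)$ for all but finitely many such $v$. Consequently only finitely many horizontal edges of level $n$ are bad.

An $S'$-edge of level $n$ is the top of a square whose other three sides are good, so it is good by (i). The bad edges in a slice of level $n$ therefore form a finite set of $S$-edges. If this set were nonempty, $(\ast)$ would give an $R$-cell whose boundary contains exactly one occurrence of a bad edge. That cell lies in $X_{\leq0}\subseteq W$, contrary to (i). So every edge of level $n$ is good, and the induction continues.

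\medskip\noindent\textbf{Step 3.} \emph{The two sections fit together over $X-D$.}

\smallskip
A vertex of level $0$ outside $D$ lies in an infinite component of the part of $O_C$ in level $0$. Both $\sigma_1$ and $\sigma_2$ are sections over this component, and both agree with $\sigma$ at all but finitely many of its vertices. By (ii), they are equal on it.

Now use $\sigma_2$ in the levels $\leq0$ and $\sigma_1$ in the levels $\geq0$. Every edge of $X-D$ lies in $X_{\leq0}$ or is clear, so this defines the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is one-ended by Lemma \ref{clear}. If $L_\phi=H$, then $G$ is semistable by Propositions \ref{peel} and \ref{extend}. Otherwise $L=L_\phi$ is a proper subgroup with the stated properties, by Lemma \ref{closure}.
\end{proof}

\begin{remark}
The proof never contracts a general loop in a slice, which is why depth plays no role. Instead, the section is propagated upward from far below $C$, one edge at a time.
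\end{remark}

\section{Finitely supported cocycles}\label{cocycles}

In this section, $\Z H$ is a subring of a left Noetherian ring $\mathcal N$. The next lemma says that, for finitely supported cochains, finitely many relators of $H$ do the work of all of them.

\begin{lemma}\label{noether}
There is a finite set $R_1$ of edge loops in $\Lambda$ with the following property. A finitely supported integer $1$-cochain on $\Lambda$ that vanishes on all $H$-translates of the loops in $R_1$ vanishes on every loop.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the edges of $\Lambda$ with initial vertex $1$. A loop determines a chain $z=\sum z_ie_i$, which we regard as a row vector over $\Z H$. A finitely supported cochain $w$ determines a column vector $\widehat w$ with entries
\[
\widehat w_i=\sum_{g\in H}w(ge_i)\,g^{-1}.
\]
Multiplying out gives
\[
z\,\widehat w=\sum_{g\in H}w(gz)\,g^{-1}.
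\]
So $w$ vanishes on all translates of $z$ if and only if $z\,\widehat w=0$.

The left submodule of $\mathcal N^d$ generated by all loops is generated by finitely many of them. Let these form $R_1$. If they all annihilate $\widehat w$, then so does every loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
If $H$ is finite, then $G$ is virtually $\Z$ and $H^2(G;\Z G)=0$. Assume that $H$ is infinite, and include the labels of the loops of $R_1$ in $R$. Let $C$ and $W$ be as in \S\ref{model}. We must show that the images of the groups $H_1(X-E)$ in $H_1(W)$ are eventually constant.

The group $H_1(W)$ is finitely generated. Indeed, it is a quotient of $H_2(X,W)$, and only finitely many cells lie outside $W$. Let $M^+$ be the image of $H_1(O_C)$ in $H_1(W)$. By Lemma \ref{clear}(2), it is contained in the image of every $H_1(X-E)$. Let $Q$ be the quotient of $H_1(W)/M^+$ by its finite torsion subgroup. Then $Q$ is free abelian of finite rank.

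Represent the projection $H_1(W)\to Q$ by a $Q$-valued $1$-cocycle $\theta$ on $W$. It vanishes on the loops of $O_C$. After subtracting a coboundary, we may assume that it vanishes on every edge of $O_C$. It is then finitely supported in each level.

\medskip\noindent\textbf{Claim.} \emph{On $X_{\leq0}$ we have $\theta=\delta f$ for a function $f$ that takes only finitely many values on the $C$-clear vertices.}

\smallskip
In a slice of level $\leq0$, the cochain $\theta$ is finitely supported and vanishes on the boundaries of the $R$-cells. By Lemma \ref{noether}, applied to each coordinate of $Q$, it vanishes on every loop in that slice. Every loop in $X_{\leq0}$ can be pushed, within $X_{\leq0}$, to a loop in a slice of level $0$. So $\theta$ is a coboundary on $X_{\leq0}$.

Pushing paths in the same way shows that each component of $X_{\leq0}$ contains exactly one slice of level $0$. Choose the primitive $f$ to vanish at some vertex of each of these slices. It then vanishes on those that are entirely clear, and takes finitely many values on each of the finitely many others. Finally, $f$ is constant along the part of a clear ray that lies in $X_{\leq0}$. This proves the claim.

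\medskip
Let $\Phi\subseteq Q$ be the finite set of differences of the values of $f$ at $C$-clear vertices. Given a finite $E\supseteq C$, and an integer $j\geq0$ such that $E$ lies above level $-j$, consider the graph
\[
Z(E,j)=O_E\cup X_{\leq-j}^{(1)}.
\]
It is connected, lies in $X-E$, and contains all but finitely many edges of $X$. So the images $M(E,j)$ of the groups $H_1(Z(E,j))$ in $H_1(W)$ are cofinal with the images of the groups $H_1(X-E)$. It is enough to show that this downward directed family has a smallest member.

A loop in $Z(E,j)$, based in $O_E$, is a concatenation of paths in $O_E$ and paths in $X_{\leq-j}$ with endpoints in $O_E$. On a path of the first kind $\theta$ is zero, since $O_E\subseteq O_C$. On a path of the second kind, from $v$ to $w$, it equals $f(w)-f(v)\in\Phi$. Conversely, every path of the second kind can be closed up in the connected graph $O_E$. The image of $M(E,j)$ in $Q$ is therefore generated by a subset of $\Phi$.

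So only finitely many images occur in $Q$. Choose a member $M_0$ of the family whose image is the smallest. Every member contained in $M_0$ has the same image in $Q$ and contains $M^+$. Its index in $M_0$ is thus at most the order of the torsion subgroup of $H_1(W)/M^+$. Hence the family has a smallest member.
\end{proof}

\section{General Conclusions}\label{conclusions}

It remains to check the hypotheses of the two theorems for the classes of groups named in the introduction.

\begin{proof}[Proof of Corollary \ref{free}]
For (1), Lemma \ref{virtual} allows us to assume that $H$ has unique products and has a nontrivial normal subgroup $B$ containing no copy of $F_2$. Suppose that $H\ast_\phi$ is not semistable, and let $L$ be given by Theorem \ref{main}. Note that $L\neq1$, since it contains $\phi(H)$.

Suppose some $x\in B$ lies outside $L$, and choose $1\neq l\in L$. Since $\langle L,x\rangle=L\ast\langle x\rangle$, the elements $x$ and $lxl^{-1}$ of $B$ generate a copy of $F_2$. This is a contradiction, so $B\leq L$. But then, for $1\neq b\in B$ and $x\in H-L$, we have $xbx^{-1}\in L$. This is impossible in $L\ast\langle x\rangle$.

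For (2), pass to a locally indicable subgroup of finite index. It maps onto $\Z$, so by \cite{BS78} it is an ascending HNN extension of a finitely generated group $H$. The group $H$ is infinite because the extension is one-ended. It has unique products and contains no copy of $F_2$. Apply (1) with $B=H$. The last assertion follows from \cite{Mo06}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sigma}]
Write $G=H\ast_\phi$ with $H$ finitely generated. By Theorem \ref{homology}, it is enough to embed $\Z H$ in a left Noetherian ring.

Suppose first that $H$ is linear in characteristic zero. A finitely generated field of characteristic zero embeds in some $\mathbb Q_p$ in such a way that a prescribed finite set of nonzero elements maps to units of $\Z_p$ \cite{Ca76}. So $H$ embeds in some $\operatorname{GL}_n(\Z_p)$. The completed group algebra $\Z_p[[\operatorname{GL}_n(\Z_p)]]$ contains $\Z H$ and is Noetherian \cite{La65}.

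In the other cases, $H$ has a subgroup $H_0$ of finite index $k$ such that $\Z H_0$ embeds in a division ring $\mathcal D$. For locally indicable $H_0$, this is proved in \cite{JL20}. The groups $\operatorname{Out}(F_n)$ and the mapping class groups have torsion-free subgroups of finite index satisfying the strong Atiyah conjecture \cite{FN26}, and the group ring of such a subgroup embeds in a division ring \cite{Li93}. The action of $\Z H$ on itself, viewed as a free $\Z H_0$-module of rank $k$, now embeds $\Z H$ in the Artinian ring $M_k(\mathcal D)$.
\end{proof}

\begin{remark}
The existence of the subgroup $L$ in Theorem \ref{main} does not prevent semistability. For example, if $H$ is free of rank at least two and $\phi(H)$ lies in a proper free factor, that factor has both properties, and $G$ is semistable by \cite{Mi85}.

The two theorems together do restrict any counterexample with a locally indicable base. Its failure of semistability would be invisible in first homology. Its base would also contain a proper subgroup $L\supseteq\phi(H)$ over which no element outside $L$ satisfies any relation. We do not know whether such an example exists.
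\end{remark}

\end{document}
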